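\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\H{\mathcal H}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\NL{\mathcal N}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Obstructions to bilinear control]{Short proofs of the obstructions to
bilinear control for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambrion and Thomann proved that the states which the Gross-Pitaevskii equation
reaches by bilinear control form a countable union of compact sets. We give
simpler proofs of all their theorems. In dimension three, compactness is read off
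the energy identity. In dimension one, it follows by smoothing the data. The gain
of regularity for the linear equation reduces to a bound on Hermite functions.
The same arguments give the endpoint gain of half a derivative, and the
three-dimensional obstruction for $L^1$ controls.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

Let $d\geq1$ and $H=-\Delta+|x|^2$. We study the control system
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&i\partial_t\psi+H\psi=u(t)K(x)\psi-\sigma|\psi|^2\psi,
\qquad (t,x)\in\R\times\R^d,\\
&\psi(0,x)=\psi_0(x).
\end{aligned}
\right.
\end{equation}
The potential $K$ and the control $u$ are always real valued. The equation is
bi-linear if $\sigma=0$, defocusing if $\sigma=1$ and focusing if $\sigma=-1$.
Solutions are understood in the sense of the Duhamel formula. Once $\psi_0$ and
$K$ are fixed, we write $\psi_u$ for the solution and set
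\[
\A^r_{T,M}=\big\{\psi_u(t)\;:\;|t|\leq T,\ \|u\|_{L^r([-T,T])}\leq M\big\}.
\]
The \emph{attainable set} with controls in $L^r_{loc}$ is the union of these sets
over $T,M\in\N$. If they are relatively compact, the attainable set is meagre and
exact controllability fails.

This obstruction was discovered by Ball, Marsden and Slemrod \cite{BMS}, for a
linear drift, a bounded control operator and $r>1$. Boussa\"id, Caponigro and
Chambrion \cite{BCC} treated $r=1$. Dirr \cite{Dirr} derived these results from a
compactness principle for fixed points, and extended them to semi-linear systems
whose non-linear term maps the state space to itself. The cubic term does not do
so on $L^2(\R)$ or on the energy space of $\R^3$. For the linear equation with
general potentials $V(t,x)$, see Lampart \cite{Lampart}. For positive results in
other settings, see \cite{BeLa,BDR,Ner}.

The obstruction for \eqref{eq} is due to Chambrion and Thomann \cite{CT}; see
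also \cite{CT2} for an unbounded potential. Their main result on the
Gross-Pitaevskii equation is Theorem~\ref{thm3d} below. We prove it again, along
with the other theorems of \cite{CT}, and we use no statement from that paper.
Numbered references to \cite{CT} follow the arXiv version.

\medskip

For $s\geq0$, let $\W^{s,p}=\{f\in L^p(\R^d):H^{s/2}f\in L^p(\R^d)\}$, with norm
$\|H^{s/2}f\|_{L^p}$, and let $\H^s=\W^{s,2}$. The embedding
$\H^{s'}\subset\H^s$ is compact if $s'>s$. For an integer $m\geq1$, we denote by
$\K^m$ the set of real potentials such that $\jx K\in L^\infty$ and
\[
\|K\|_{\K^m}=\|K\|_{L^\infty}+\sum_{1\leq|\gamma|\leq m}
\big\|\jx^{-1/4}\partial^\gamma K\big\|_{L^{5d}}<\infty .
\]
The weight belongs to $L^{5d}$, so bounded derivatives are allowed. Every real
$K\in\W^{m,\infty}$ belongs to $\K^m$ (Lemma~\ref{lemW}). Hence our hypotheses
are implied by those of \cite{CT}.

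\subsection{Gain of regularity for the bi-linear equation}

\begin{thm}\label{thmlin}
Let $\sigma=0$, $d\geq1$ and $k\in\N$. Assume that $K\in\K^{k+1}$,
$\psi_0\in\H^k$ and $u\in L^2_{loc}(\R)$. Then \eqref{eq} has a unique solution
$\psi_u\in\C(\R;\H^k)$, and
\[
w_u(t)=\psi_u(t)-e^{itH}\psi_0\quad\text{belongs to}\quad\C(\R;\H^{k+1/2}).
\]
If $0\leq\beta<1/2$ and $\alpha=(1-2\beta)/4$, then for every $T>0$
\begin{equation}\label{holder}
\|w_u\|_{L^\infty([-T,T];\H^{k+1/2})}+\|w_u\|_{\C^\alpha([-T,T];\H^{k+\beta})}
\leq C\|\psi_0\|_{\H^k},
\end{equation}
where $C$ depends only on $T,k,K$ and $\|u\|_{L^2([-T,T])}$.
\end{thm}

\begin{cor}\label{corlin}
In this setting, for all $\beta<1/2$ and $T,M>0$, the set
$\{w_u(t):|t|\leq T,\ \|u\|_{L^2([-T,T])}\leq M\}$ is compact in $\H^{k+\beta}$.
The set of all $w_u(t)$ is therefore a countable union of compact subsets of
$\H^{k+\beta}$.
\end{cor}

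For even $k$, and without the endpoint $\H^{k+1/2}$, these are
\cite[Theorem~1.1 and Corollary~1.2]{CT}. The proof there combines the Kato
smoothing effect, a commutator estimate for $[H^{\beta/2},K]$, a fractional
Leibniz rule and a space-time interpolation lemma. We only estimate $Kf$ for an
eigenfunction $f$ of $H$, and apply the Parseval identity in time. This use of
periodicity is known, and Lemma~\ref{lemeig} is a form of the smoothing estimate
of Bongioanni and Rogers \cite{BR}; see also \cite{Chen}. We include its short
proof.

\subsection{Obstructions for the non-linear equation}

\subsubsection{The case $d=1$}
The next statement gathers \cite[Theorems~1.4 and~1.5]{CT}.

\begin{thm}\label{thm1d}
Let $d=1$, $\sigma\in\{-1,0,1\}$, $s\geq0$ and $K,\psi_0\in\H^s(\R)$. For every
$u\in L^2_{loc}(\R)$, equation \eqref{eq} has a unique solution in
$\C(\R;\H^s)\cap L^4_{loc}(\R;L^\infty)$. Its $L^2$ norm is constant, and
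\begin{equation}\label{bound1d}
\|\psi_u\|_{L^\infty([-T,T];\H^s)}+\|\psi_u\|_{L^4([-T,T];\W^{s,\infty})}\leq C,
\end{equation}
where $C$ depends only on $T,s,K,\|\psi_0\|_{\H^s}$ and $\|u\|_{L^2([-T,T])}$.
Each $\A^2_{T,M}$ is compact in $\H^s$, so the attainable set is a countable
union of compact subsets of $\H^s$.
\end{thm}

The idea is to replace $\psi_0$ and $K$ by smooth functions. This moves every
trajectory by at most $\varepsilon$, uniformly for bounded controls, and the new
trajectories stay in a ball of $\H^{s+1}$. Smoothing the data is a classical
device in the Cauchy theory \cite{BS}. Relatively compact approximations of the
attainable set also appear in \cite{BCC,Dirr}, where they come from Picard
iterates.

\subsubsection{The case $d=3$}
We now state the main result, which is \cite[Theorem~1.7]{CT}.

\begin{thm}\label{thm3d}
Let $d=3$, $\sigma=1$, $K\in\K^1$ and $\psi_0\in\H^1(\R^3)$. For every
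$u\in L^1_{loc}(\R)$, equation \eqref{eq} has a unique solution in
$\C(\R;\H^1)\cap L^4_{loc}(\R;L^\infty)$. The attainable set
\[
\bigcup_{t\in\R}\ \bigcup_{r>1}\ \bigcup_{u\in L^r_{loc}(\R)}\{\psi_u(t)\}
\]
is a countable union of compact subsets of $\H^1(\R^3)$.
\end{thm}

The solution built in \cite{CT} is the same as ours. Indeed, it lies in
$\C(\R;\H^1)\cap L^2_{loc}(\R;\W^{1,6})$, and
$\|f\|^2_{L^\infty}\leq C\|f\|_{\H^1}\|f\|_{\W^{1,6}}$.

The proofs in \cite{CT,CT2} follow \cite{BMS} and estimate $\psi_{u_n}-\psi_u$ in
the state space when $u_n\rightharpoonup u$. They need a convergence lemma for
the Duhamel integral, product rules in $\W^{s,p}$, and Strichartz estimates up to
the endpoint. We make no such estimate. The energy identity, which is needed
anyway for global existence, has a right-hand side that passes to weak limits.
So the norms converge, and weak convergence becomes strong. This is the energy
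method that Ball introduced for attractors \cite{Ball}. The preliminary passage
to a weak limit is standard in optimal control \cite{HMMS}. The only dispersive
input is one $L^4_tL^\infty_x$ bound, which we prove.

The argument used for $d=1$ also works for $d=3$. It gives the following
extension, whose case $r=1$ is not covered by \cite{CT}.

\begin{thm}\label{thmL1}
Let $d=3$, $\sigma=1$, let $k\geq1$ be an integer, and let $K\in\K^k$,
$\psi_0\in\H^k$. Then $\A^1_{T,M}$ is relatively compact in $\H^k$, and
$\A^r_{T,M}$ is compact in $\H^k$ for $1<r<\infty$.
\end{thm}

\subsection{Notations}

We write $\jx=(1+|x|^2)^{1/2}$, $\langle f,g\rangle=\int f\overline g$ and
$L^p_IY=L^p(I;Y)$. The index $T$ stands for $I=[0,T]$. The function
$\overline\psi(-t)$ solves \eqref{eq} with control $u(-t)$ and datum
$\overline{\psi_0}$, so from now on we only consider $0\leq t\leq T$.

The Hermite functions $h_\nu(x)=h_{\nu_1}(x_1)\cdots h_{\nu_d}(x_d)$,
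$\nu\in\N^d$, form an orthonormal basis of $L^2$. With $A_j=x_j-\partial_j$,
\begin{equation}\label{ladder}
Hh_\nu=(2|\nu|+d)h_\nu,\qquad A_jh_\nu=\sqrt{2\nu_j+2}\;h_{\nu+e_j}.
\end{equation}
The product estimates we need are collected in the appendix.

\section{Proofs for the bi-linear equation}

\subsection{A bound on eigenfunctions}

\begin{lem}\label{lemeig}
If $f\in L^2$ and $Hf=\lambda f$, then
$\|\jx^{-1}f\|_{L^2}\leq C\lambda^{-1/4}\|f\|_{L^2}$.
\end{lem}

\begin{proof}
Let first $d=1$ and $f=h_n$. The function $Q=(f')^2+(\lambda-x^2)f^2$ vanishes at
infinity and $Q'=-2xf^2$. Hence $Q\leq2\|xf\|_{L^2}\leq2\sqrt\lambda$, which
gives $\lambda f^2\leq2\sqrt\lambda+x^2f^2$. Integrating against $\jx^{-2}$, we
get $\lambda\|\jx^{-1}f\|_{L^2}^2\leq2\pi\sqrt\lambda+1$.

In general, $f=\sum_{|\nu|=n}c_\nu h_\nu$. Split it as $f_1+\dots+f_d$, where
$f_j$ contains the $\nu$ whose first maximal entry is $\nu_j$. For these $\nu$ we
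have $2\nu_j+1\geq\lambda/d$. Two distinct indices of length $n$ differ in an
entry other than the $j$-th, so the functions $\langle x_j\rangle^{-1}h_\nu$ are
orthogonal. The case $d=1$ then gives
$\|\langle x_j\rangle^{-1}f_j\|_{L^2}\leq C\lambda^{-1/4}\|f_j\|_{L^2}$. It
remains to use $\jx^{-1}\leq\langle x_j\rangle^{-1}$ and to sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmlin}}~

\emph{The free evolution:} Let $Hf=\lambda f$. We claim that
\begin{equation}\label{Kf}
\|Kf\|_{\H^\rho}\leq C\lambda^{\rho/2-1/4}\|f\|_{L^2},\qquad 0\leq\rho\leq k+1.
\end{equation}
For $\rho=0$ this is Lemma~\ref{lemeig}, because $|K|\leq C\jx^{-1}$. For
$\rho=k+1$ we use \eqref{leib} with $m=k+1$. By \eqref{ladder}, each $A^\mu f$
with $|\mu|=m$ is an eigenfunction with eigenvalue $\lambda+2m$ and norm at most
$C\lambda^{m/2}\|f\|_{L^2}$, so the case $\rho=0$ bounds the sum. The last term
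of \eqref{leib} is $C\lambda^{m/2-1/4}\|f\|_{L^2}$. The other values of $\rho$
follow from the H\"older inequality on Hermite coefficients.

For $\rho=k+1/2$, the bound \eqref{Kf} reads
$\|Kf\|_{\H^{k+1/2}}\leq C\|f\|_{\H^k}$. Write $\psi_0=\sum f_n$ with
$Hf_n=(2n+d)f_n$. The Parseval identity gives, first for finite sums and then by
density,
\begin{equation}\label{kato}
\int_0^\pi\|Ke^{itH}\psi_0\|^2_{\H^{k+1/2}}\,dt
=\pi\sum_{n\geq0}\|Kf_n\|^2_{\H^{k+1/2}}\leq C\|\psi_0\|^2_{\H^k}.
\end{equation}
The integrand is $\pi$-periodic, so a similar bound holds on $[0,T]$.

\medskip
\emph{Existence and uniqueness:} Set
\[
(Vw)(t)=-i\int_0^tu(\tau)e^{i(t-\tau)H}Kw(\tau)\,d\tau .
\]
The equation for $w=\psi-e^{itH}\psi_0$ is $(1-V)w=V(e^{itH}\psi_0)$. By
\eqref{kato} and Cauchy-Schwarz, the right-hand side belongs to
$\C([0,T];\H^{k+1/2})$, with norm at most $C\|u\|_{L^2_T}\|\psi_0\|_{\H^k}$. For
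$0\leq\rho\leq k+1$, multiplication by $K$ is bounded on $\H^\rho$
(Lemma~\ref{lemK}). Therefore $\|V^n\|\leq(C\|u\|_{L^1_T})^n/n!$ on
$\C([0,T];\H^\rho)$, and $1-V$ is invertible on this space. The choice $\rho=k$
gives uniqueness. The choice $\rho=k+1/2$ gives existence and the first bound in
\eqref{holder}.

\medskip
\emph{Regularity in time:} For $0\leq t<t+\delta\leq T$,
\[
w(t+\delta)-w(t)=(e^{i\delta H}-1)w(t)
-i\int_t^{t+\delta}u(\tau)e^{i(t+\delta-\tau)H}K\psi(\tau)\,d\tau .
\]
Since $|e^{i\delta\lambda}-1|\leq2(\delta\lambda)^{1/4}$ and $u\in L^2_T$, the
$\H^k$ norm of this increment is at most $C\delta^{1/4}\|\psi_0\|_{\H^k}$. Its
$\H^{k+1/2}$ norm is at most $C\|\psi_0\|_{\H^k}$. We conclude with
$\|g\|_{\H^{k+\beta}}\leq\|g\|_{\H^k}^{1-2\beta}\|g\|_{\H^{k+1/2}}^{2\beta}$.
\qed

\subsection{Proof of Corollary~\ref{corlin}}

We may assume $\beta\geq0$. Let $\|u_n\|_{L^2_T}\leq M$ and $t_n\in[0,T]$. By
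\eqref{holder} and the Ascoli theorem, along a subsequence we have $t_n\to t$,
$u_n\rightharpoonup u$ and $w_{u_n}\to w$ in $\C([0,T];\H^{k+\beta})$. In the
Duhamel formula $u_n$ multiplies a uniformly convergent function, so we can pass
to the weak limit. By uniqueness $w=w_u$, and thus $w_{u_n}(t_n)\to w_u(t)$ in
$\H^{k+\beta}$. \qed

\section{The Cauchy problem for the non-linear equation}\label{sec3}

We treat the following two settings together:
\[
\begin{array}{llllll}
d=1,&\sigma\in\{-1,0,1\},&s\geq0,&s_0=0,&r_0=4/3,&|K|_s=\|K\|_{\H^s};\\[2pt]
d=3,&\sigma=1,&s\in\{1,2,\dots\},&s_0=1,&r_0=1,&|K|_s=\|K\|_{\K^s}.
\end{array}
\]
Theorem~\ref{thm3d} only requires the second one, with $s=s_0=1$.

\subsection{The basic estimates}

The following bound is well known for the Laplacian; see \cite{CKSTT} for $d=3$.

\begin{lem}\label{lemstri}
We have $\|e^{itH}\varphi\|_{L^4_TL^\infty}\leq C_T\|\varphi\|_{\H^{s_0}}$.
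\end{lem}

\begin{proof}
By the Mehler formula \cite[Chapter~1]{Th}, the kernel of $e^{-zH}$, $\Re z>0$,
is
\[
(2\pi\sinh2z)^{-d/2}
\exp\Big(-\tfrac14|x+y|^2\tanh z-\tfrac14|x-y|^2\coth z\Big).
\]
For $z=\tau-it$, its modulus is at most $(\tau^2+\sin^22t)^{-d/4}$. Let
$\tau\to0$ if $d=1$, and integrate over $\tau>0$ if $d=3$. In both cases
\[
\|H^{-s_0}e^{itH}\|_{L^1\to L^\infty}\leq C|\sin2t|^{-1/2}.
\]
The Hardy-Littlewood-Sobolev inequality now gives
\begin{align*}
\Big\|\int_0^TH^{-s_0/2}e^{-itH}G(t)\,dt\Big\|_{L^2}^2
&\leq C\int_0^T\!\!\int_0^T
\frac{\|G(t)\|_{L^1}\|G(t')\|_{L^1}}{|\sin2(t-t')|^{1/2}}\,dt\,dt'\\
&\leq C_T\|G\|^2_{L^{4/3}_TL^1},
\end{align*}
which is the dual of the claim.
\end{proof}

Let $L=\partial_t-iH$. For $I=[a,b]\subset[0,T]$, let $X^s_I$ be the Banach space
of the functions
\begin{equation}\label{X}
\psi(t)=e^{i(t-a)H}\psi(a)+\int_a^b\mathbf 1_{\tau<t}\,e^{i(t-\tau)H}L\psi(\tau)\,d\tau
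\end{equation}
for which $\|\psi\|_{X^s_I}=\|\psi(a)\|_{\H^s}+\|L\psi\|_{L^1_I\H^s}$ is finite.
These functions are continuous in $\H^s$, and the norm decreases when $I$
shrinks. By \eqref{X} and the Minkowski inequality, a space-time bound for free
solutions extends to $X^s_I$. This is the usual transference principle
\cite{Tao}. In particular
\begin{equation}\label{emb}
\|\psi\|_{L^\infty_I\H^s}\leq\|\psi\|_{X^s_I},\qquad
\|\psi\|_{L^4_IL^\infty}\leq C\|\psi\|_{X^{s_0}_I}.
\end{equation}
Together with \eqref{moser} and the H\"older inequality in time, this gives
\begin{equation}\label{cubic}
\|\psi_1\psi_2\overline{\psi_3}\|_{L^1_I\H^s}
\leq C|I|^{1/2}\sum_{j=1}^3\|\psi_j\|_{X^s_I}\prod_{l\neq j}\|\psi_l\|_{X^{s_0}_I}.
\end{equation}
The control term satisfies
\begin{equation}\label{control}
\|uK\psi\|_{L^1_I\H^s}\leq C\|u\|_{L^{r_0}(I)}|K|_s\|\psi\|_{X^s_I}.
\end{equation}
For $d=3$ this is Lemma~\ref{lemK}. For $d=1$, the map
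$(K,\varphi)\mapsto Ke^{itH}\varphi$ is bounded from $\H^s\times\H^s$ to
$L^4_T\H^s$. This holds for $s=0$ by Lemma~\ref{lemstri}, for $s\geq1$ by
\eqref{moser} and $\H^1\subset L^\infty$, and for $0<s<1$ by bilinear complex
interpolation \cite[Theorems~4.4.1 and~5.1.2]{BL}. Then \eqref{X} and the
H\"older inequality give \eqref{control}.

Equation \eqref{eq} reads $L\psi=\NL(\psi)$, where
$\NL(\psi)=i(\sigma|\psi|^2-uK)\psi$. Set
$\omega(I)=|I|^{1/2}+\|u\|_{L^{r_0}(I)}$. By \eqref{cubic} and \eqref{control},
\begin{align}
\|\NL(\psi)\|_{L^1_I\H^s}
&\leq C\omega(I)\big(|K|_s+\|\psi\|^2_{X^{s_0}_I}\big)\|\psi\|_{X^s_I},
\label{tame}\\
\|\NL(\psi)-\NL(\chi)\|_{L^1_I\H^s}
&\leq C\omega(I)\big(|K|_s+\|\psi\|^2_{X^s_I}+\|\chi\|^2_{X^s_I}\big)
\|\psi-\chi\|_{X^s_I}.\label{lip}
\end{align}
For $\eta>0$, we can split $[0,T]$ into $N$ intervals with $\omega(I)\leq\eta$,
by cutting at equally spaced values of $t+\int_0^t|u|^{r_0}$. The intervals
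depend on $u$, but $N$ depends only on $\eta$, $T$ and a bound for
$\|u\|_{L^{r_0}_T}$.

\subsection{Global existence}

\begin{prop}\label{propC}
Assume that $T+\|\psi_0\|_{\H^s}+|K|_s+\|u\|_{L^{r_0}_T}\leq\Lambda$. Then
\eqref{eq} has a solution such that $\|\psi\|_{X^s_T}\leq C(s,\Lambda)$. It is
the only solution in
\[
Y_T=\C([0,T];L^2)\cap L^\infty_T\H^{s_0}\cap L^4_TL^\infty,
\]
and its $L^2$ norm is constant. If $d=3$, then
\begin{equation}\label{energy}
E(\psi(t))=E(\psi_0)+\int_0^tu(\tau)J(\psi(\tau))\,d\tau,
\end{equation}
where
\[
E(f)=\|f\|^2_{\H^1}+\tfrac12\|f\|^4_{L^4},\qquad
J(f)=2\Im\int_{\R^3}f\,\nabla K\cdot\nabla\overline f\,dx .
\]
\end{prop}

\begin{proof}
\emph{Uniqueness:} Let $\psi\in Y_T$. By \eqref{moser}, the cubic term lies in
$L^1_T\H^{s_0}$. So does $uK\psi$, by the H\"older inequality if $d=1$ and by
Lemma~\ref{lemK} if $d=3$. Hence a solution in $Y_T$ belongs to $X^{s_0}_T$. By
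\eqref{lip}, two such solutions which agree at some time agree slightly beyond
it. They are therefore equal.

\medskip
\emph{A priori bound:} Let $\psi\in X^{s_0}_{[0,b]}$ be a solution, with
$b\leq T$. The function $e^{-itH}\psi$ is absolutely continuous in $L^2$, and
$\frac d{dt}\|\psi\|^2_{L^2}=2\Re\langle\NL(\psi),\psi\rangle=0$.

Now let $d=3$. For any $\chi\in X^1_{[0,b]}$, with $F=|\chi|^2\chi$, we have
\[
E(\chi(t))-E(\chi(0))=2\Re\int_0^t\langle L\chi-iF,\,H\chi+F\rangle\,d\tau .
\]
For $\chi\in X^3_{[0,b]}$ this is the chain rule, since
$\partial_t\chi=(L\chi-iF)+i(H\chi+F)$. It extends to $X^1_{[0,b]}$ by density.
Indeed, the first factor depends continuously on $\chi$ in $L^1\H^1$ by
\eqref{cubic}, and the second one does in $L^\infty(\H^1)'$ because
$\H^1\subset L^6$. For $\chi=\psi$ the first factor is $-iuK\psi$, and an
integration by parts gives \eqref{energy}. By \eqref{weight} we have
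$|J|\leq C|K|_1E$, so the Gr\"onwall lemma bounds $E(\psi(t))$.

In both settings we obtain $\|\psi(t)\|_{\H^{s_0}}\leq R$ on $[0,b]$, with
$R=R(\Lambda)$.

\medskip
\emph{Existence:} We contract in the weaker norm, as in Kato \cite{Kato}. Let
$I=[a,b]$, and let $\varphi\in\H^s$ satisfy $\|\varphi\|_{\H^{s_0}}\leq R$. The
set
\[
B=\big\{\psi\in X^s_I:\ \psi(a)=\varphi,\ \|\psi\|_{X^{s_0}_I}\leq2R,\
\|\psi\|_{X^s_I}\leq2\|\varphi\|_{\H^s}\big\}
\]
is closed in $X^{s_0}_I$ by the Fatou lemma. Define $\Phi(\psi)$ by
$\Phi(\psi)(a)=\varphi$ and $L\Phi(\psi)=\NL(\psi)$. Assume that
$\omega(I)\leq\eta$, with $\eta=\eta(s,\Lambda)$ small. Then \eqref{tame}, at the
levels $s_0$ and $s$, shows that $\Phi(B)\subset B$. By \eqref{lip} at the level
$s_0$, $\Phi$ is a contraction. We solve in this way on the $N$ successive
intervals, which the a priori bound allows. Each step at most doubles the $\H^s$
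norm, and $N$ depends only on $s$ and $\Lambda$.
\end{proof}

This proves the existence and uniqueness statements of Theorems~\ref{thm1d}
and~\ref{thm3d}. The bound \eqref{bound1d} follows from \eqref{emb} applied to
$H^{s/2}\psi\in X^0_T$.

\section{Compactness of the attainable sets}

We keep the two settings of Section~\ref{sec3}.

\subsection{Weak limits of controls}

\begin{lem}\label{lemweak}
Let $r_0<r<\infty$ and $u_n\rightharpoonup u$ in $L^r_T$. Assume that all the
$\psi_{u_n}(t)$, $0\leq t\leq T$, lie in one compact subset of $L^2$. Then, along
a subsequence, $\psi_{u_n}\to\psi_u$ in $\C([0,T];L^2)$.
\end{lem}

\begin{proof}
The functions $\psi_n=\psi_{u_n}$ are bounded in $X^{s_0}_T$. By \eqref{tame},
the increment of $e^{-itH}\psi_n$ over an interval $I$ has $L^2$ norm at most
$C(|I|^{1/2}+|I|^{1/r_0-1/r})$. By the Ascoli theorem, a subsequence of $\psi_n$
converges to some $\psi$ in $\C([0,T];L^2)$. By \eqref{emb} and the Fatou lemma,
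$\psi\in Y_T$.

Pair the Duhamel formula for $\psi_n$ with $h_\nu$. The cubic terms converge in
$L^1_TL^2$, thanks to the $L^4_TL^\infty$ bound. In the control term, $u_n$
multiplies $\langle\psi_n,Kh_\nu\rangle$, which converges uniformly in time. So
$\psi$ solves \eqref{eq} with control $u$, and $\psi=\psi_u$ by uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3d}}

The attainable set is the union of the sets $\A^{1+1/j}_{T,M}$ over positive
integers $j,T,M$. It suffices to show that $\A^r_{T,M}$ is compact for
$1<r<\infty$.

Let $\|u_n\|_{L^r_T}\leq M$ and $t_n\in[0,T]$. We may assume that
$u_n\rightharpoonup u$ and $t_n\to t$. Write $\psi_n=\psi_{u_n}$ and
$\psi=\psi_u$. The $\psi_n$ stay in a ball of $\H^1$, which is compact in $L^2$,
so Lemma~\ref{lemweak} applies. Along a subsequence, weakly in $\H^1$,
\[
\psi_n(\tau)\rightharpoonup\psi(\tau)\quad\text{for every }\tau,
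\qquad\psi_n(t_n)\rightharpoonup\psi(t).
\]
By \eqref{weight}, the map $f\mapsto f\nabla K$ is compact from $\H^1$ to $L^2$.
Hence $J(\psi_n(\tau))\to J(\psi(\tau))$ for every $\tau$, with a uniform bound.
By dominated convergence,
$\mathbf 1_{[0,t_n]}J(\psi_n)\to\mathbf 1_{[0,t]}J(\psi)$ in $L^{r'}_T$. The
identity \eqref{energy}, for $\psi_n$ and for $\psi$, then gives
\[
E(\psi_n(t_n))=E(\psi_0)+\int_0^{t_n}u_nJ(\psi_n)\,d\tau\longrightarrow
E(\psi_0)+\int_0^tuJ(\psi)\,d\tau=E(\psi(t)).
\]
The $L^4$ norms converge, because $\H^1\subset L^4$ is compact. So the $\H^1$
norms converge too, and $\psi_n(t_n)\to\psi(t)$ strongly in $\H^1$. \qed

\subsection{Proof of Theorems~\ref{thm1d} and~\ref{thmL1}}

We show that $\A^{r_0}_{T,M}$ is relatively compact in $\H^s$, and that
$\A^r_{T,M}$ is compact for $r_0<r<\infty$. Both theorems follow, since $2>4/3$.

\medskip
\emph{Relative compactness:} Let $0<\varepsilon\leq1$. Choose $\chi_0$ in the
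Schwartz class and a real $\widetilde K\in\C^\infty_c$ such that
\[
\|\psi_0-\chi_0\|_{\H^s}+|K-\widetilde K|_s\leq\varepsilon
\]
(see Lemma~\ref{lemK} if $d=3$). For $\|u\|_{L^{r_0}_T}\leq M$, let $\chi_u$ be
the solution with datum $\chi_0$, potential $\widetilde K$ and control $u$. The
difference $z=\psi_u-\chi_u$ satisfies
\[
Lz=\NL(\psi_u)-\NL(\chi_u)-iu(K-\widetilde K)\chi_u .
\]
By Proposition~\ref{propC}, $\psi_u$ and $\chi_u$ are bounded in $X^s_T$,
uniformly in $u$ and $\varepsilon$. On an interval $I=[a,b]$ with $\omega(I)$
small, \eqref{lip} and \eqref{control} give
\[
\|z\|_{X^s_I}\leq\|z(a)\|_{\H^s}+\tfrac12\|z\|_{X^s_I}+C\varepsilon .
\]
After $N$ such intervals we obtain $\|z\|_{L^\infty_T\H^s}\leq C\varepsilon$,
with $C$ independent of $u$ and $\varepsilon$.

By Proposition~\ref{propC} at the level $s+1$, all the $\chi_u(t)$ lie in a ball
of $\H^{s+1}$, whose radius depends on $\varepsilon$ but not on $u$. This ball is
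compact in $\H^s$. Thus, for every $\varepsilon$, the set $\A^{r_0}_{T,M}$ is
within $C\varepsilon$ of a compact set. It is therefore totally bounded.

\medskip
\emph{Closedness:} Let $r_0<r<\infty$. By the H\"older inequality and the
previous step, $\A^r_{T,M}$ is relatively compact in $\H^s$. Assume that
$\psi_{u_n}(t_n)\to f$ in $\H^s$, with $\|u_n\|_{L^r_T}\leq M$. Extract so that
$u_n\rightharpoonup u$ and $t_n\to t$. Lemma~\ref{lemweak} gives
$f=\psi_u(t)\in\A^r_{T,M}$. \qed

\appendix
\section{Products and potentials}

For $s\geq0$, the norm of $\H^s$ is equivalent to
$\|f\|_{W^{s,2}}+\|\jx^sf\|_{L^2}$, where $W^{s,2}$ is the usual Sobolev space
\cite[Lemma~2.4]{YZ}. The classical product estimate in $W^{s,2}\cap L^\infty$
\cite[Lemma~A.8]{Tao} therefore gives
\begin{equation}\label{moser}
\|fg\|_{\H^s}\leq C\big(\|f\|_{L^\infty}\|g\|_{\H^s}
+\|g\|_{L^\infty}\|f\|_{\H^s}\big).
\end{equation}
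Let $1/q=1/2-2/(5d)$, so that $\H^{1/2}\subset L^q$. By the H\"older inequality,
\begin{equation}\label{weight}
\begin{aligned}
\|gf\|_{L^2}&\leq\|\jx^{-1/4}g\|_{L^{5d}}\,\|\jx^{1/2}f\|_{L^2}^{1/2}\,
\|f\|_{L^q}^{1/2}\\
&\leq C\|\jx^{-1/4}g\|_{L^{5d}}\|f\|_{\H^{1/2}}.
\end{aligned}
\end{equation}

\begin{lem}\label{lemK}
Let $K\in\K^m$. Then
\begin{equation}\label{leib}
\|Kf\|_{\H^m}\leq C\sum_{|\mu|=m}\|KA^\mu f\|_{L^2}
+C\|K\|_{\K^m}\|f\|_{\H^{m-1/2}}.
\end{equation}
For $0\leq\rho\leq m$, multiplication by $K$ has norm at most $C\|K\|_{\K^m}$ on
$\H^\rho$. Moreover, $K$ is a limit of real $\C^\infty_c$ functions for the norm
$\|\cdot\|_{\K^m}$.
\end{lem}

\begin{proof}
By \eqref{ladder}, the norm of $\H^m$ is equivalent to
$\sum_{|\mu|=m}\|A^\mu\cdot\|_{L^2}$, and $A^\mu$ maps $\H^{\rho+|\mu|}$ to
$\H^\rho$. Since $[A_j,K]=-\partial_jK$,
\[
A^\mu(Kf)=KA^\mu f+\sum_{0\neq\gamma\leq\mu}\binom\mu\gamma(-1)^{|\gamma|}
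(\partial^\gamma K)\,A^{\mu-\gamma}f .
\]
We bound the sum by \eqref{weight} and obtain \eqref{leib}. This gives the bound
on $\H^m$. The bound on $L^2$ is clear, and the others follow by interpolation.
Finally, $K$ is continuous because $5d>d$, and it tends to $0$ at infinity. A
smooth cut-off followed by a mollification gives the approximation.
\end{proof}

The last lemma only serves to compare our hypotheses with those of \cite{CT}. It
is immediate if $\W^{m,\infty}$ is read as requiring that $\jx^mK$ and the
derivatives of $K$ up to order $m$ be bounded. We check it for the definition by
powers of $H$.

\begin{lem}\label{lemW}
For every integer $m\geq1$, a real $K\in\W^{m,\infty}$ belongs to $\K^m$.
\end{lem}

\begin{proof}
Write $K=H^{-m/2}g$ with $g\in L^\infty$. By the Mehler formula,
\[
|K(x)|\leq C\|g\|_{L^\infty}\int_0^\infty\tau^{m/2-1}(\cosh2\tau)^{-d/2}
e^{-\frac12|x|^2\tanh2\tau}\,d\tau\leq C\jx^{-m}.
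\]
The operator $H^{-m/2}$ has a symbol in the Shubin class of order $-m$
\cite[Chapter~4]{NR}. So for $|\gamma|\leq m$, the operator
$\partial^\gamma H^{-m/2}$ has a symbol in $S^0_{1,0}$. Such an operator is
bounded on $L^{5d}$, and its kernel is $O(|x-y|^{-d-1})$ for $|x-y|\geq1$
\cite[Chapter~VI]{Stein}. Given a unit cube, split $g$ into its parts near the
cube and away from it. This bounds $\partial^\gamma K$ in $L^{5d}$ of the cube,
uniformly in the cube. We conclude by summing over the cubes, since
$\jx^{-5d/4}$ is integrable.
\end{proof}

\end{document}
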